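\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil#1\right\rceil}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Fib}{\operatorname{Fib}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Semigroups of Seifert manifolds]{Numerical semigroups of Seifert manifolds and integral factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that not every numerical semigroup is the semigroup of degrees of a normal weighted homogeneous
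surface singularity with rational homology sphere link. This settles the representability question of
L\'aszl\'o and N\'emethi. We show that integral factorial ratios form a complete set of obstructions, and we
classify the representable symmetric semigroups with three generators. In large genus, the representable and the
non-representable semigroups each make up a positive proportion of all semigroups. Finally, the representable
semigroups are not closed under intersection.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)$ be a normal weighted homogeneous surface singularity with graded ring $\bigoplus_{\ell\ge 0}R_\ell$.
Assume that its link is a rational homology sphere, with Seifert invariants $(-b_0;(\alpha_i,\omega_i)_{i=1}^d)$.
The degrees $\ell$ with $R_\ell\neq 0$ form a numerical semigroup, that is, a submonoid of $\N=\{0,1,2,\dots\}$
with finite complement. By Pinkham \cite{Pin}, this semigroup is the set of solutions of $N(\ell)\ge 0$, where
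\begin{equation}\label{eq:N}
N(\ell):=b_0\ell-\sum_{i=1}^d\ce{\frac{\ell\omega_i}{\alpha_i}}.
\end{equation}
It is also the set of points where the $\tau$ function of the link increases, since
$\tau(\ell+1)-\tau(\ell)=1+N(\ell)$, cf. \cite{Nem}. A numerical semigroup obtained in this way is called
\emph{representable}.

L\'aszl\'o and N\'emethi \cite{LN} found a formula for the Frobenius number of a representable semigroup, and
Baja, L\'aszl\'o and N\'emethi \cite{BLNe} found one for its genus. The reach of these formulae depends on how large
the class of representable semigroups is. This question goes back to \cite[Section~8]{LN}, and it is stated as the
Representability Problem in \cite{BL}. Whether \emph{all} numerical semigroups are representable is described in
\cite{BLNa} as the main problem of the subject. In this article we show that they are not, we identify the
obstruction, and we estimate how often it occurs.

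\subsection{The obstruction.}
The earlier results are positive ones. Seifert integral homology spheres represent the strongly flat semigroups
with at least three generators \cite{LN} (see also \cite{CK}). Baja and L\'aszl\'o \cite{BL} proved that a semigroup is representable
exactly when it is a quotient of a flat semigroup; this includes all semigroups with two generators.
Baja, L\'aszl\'o and Nagy \cite{BLNa} proved that finite intersections of proportionally modular semigroups are representable.

Recall that a \emph{gap} of $\cS$ is an element of $\N\setminus\cS$. A gap $g$ is \emph{pseudo-Frobenius}
if $g+s\in\cS$ for all non-zero $s\in\cS$.

\begin{theorem}\label{thm:criterion}
A numerical semigroup $\cS$ fails to be representable if and only if there are gaps $g_1,\dots,g_k$ $(k\ge1)$
and non-zero elements $s_1,\dots,s_l$ of $\cS$, repetitions allowed, such that $\sum g_i=\sum s_j$ and
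\begin{equation}\label{eq:ratio}
\frac{(g_1n)!\cdots(g_kn)!}{(s_1n)!\cdots(s_ln)!}\in\Z\quad\text{for all } n\ge 1.
\end{equation}
In this case the $g_i$ can be chosen pseudo-Frobenius and the $s_j$ among the minimal generators.
\end{theorem}

The proof reduces representability to a finite system of linear inequalities. We solve this system for the
symmetric semigroups with three generators. By Herzog \cite{Her}, each of them has the form
\begin{equation}\label{eq:three}
\cS=\gen{ap,aq,b},\qquad b=ip+jq+tpq,
\end{equation}
where $a,p,q\ge2$, $\gcd(p,q)=\gcd(a,b)=1$, $0\le i<q$, $0\le j<p$ and $t\ge 0$.

\begin{theorem}\label{thm:three}
The semigroup \eqref{eq:three} fails to be representable if and only if
\[
i\ge2,\qquad j\ge 2\qquad\text{and}\qquad b\le (pq-p-q)\cdot\min\{q-i,\,p-j\}.
\]
\end{theorem}

Taking $(a,p,q,b)=(3,4,5,22)$ and $(2,5,8,81)$ we get the following.

\begin{corollary}\label{cor:examples}
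(a) The semigroup $\gen{12,15,22}$ is not representable.

(b) The semigroup $\gen{10,16,81}$ of the plane branch $z\mapsto(z^{10},z^{16}+z^{17})$ is not representable.
\end{corollary}

\begin{remark}
(a) The Frobenius numbers of these two semigroups are $77$ and $135$, and the obstructions are the integral ratios
\[
\frac{(77n)!^2}{(12n)!^3\,(15n)!^2\,(22n)!^4}\qquad\text{and}\qquad
\frac{(135n)!^2}{(10n)!^6\,(16n)!^3\,(81n)!^2}.
\]

(b) By the results of \cite{BL} quoted above, neither semigroup is a quotient of a flat one, and there is no
example with fewer than three generators.
\end{remark}

\subsection{The size of the class.}
Numerical semigroups can be ordered by the size of their generators, or by their genus (the number of gaps).
We treat both orderings.

\begin{theorem}\label{thm:density}
(a) Fix $e\ge3$. Let $P_e(T)$ be the proportion of those $(s_1,\dots,s_e)\in\{1,\dots,T\}^e$ which generate a
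representable numerical semigroup. Then
\[
\limsup_{T\to\infty}P_e(T)\le \frac{10^e}{(e!)^{1/3}}.
\]

(b) Let $\rho_\gamma$ be the proportion of representable semigroups among the numerical semigroups of genus $\gamma$. Then
\[
0<\liminf_{\gamma\to\infty}\rho_\gamma\le\limsup_{\gamma\to\infty}\rho_\gamma<1.
\]
\end{theorem}

The bound in (a) tends to zero as $e\to\infty$, so a semigroup with many large random generators is almost
never representable. We do not know whether $\rho_\gamma$ converges.

It was left open in \cite{BLNa} whether an intersection of representable semigroups is representable.
The construction behind part (b) answers this too.

\begin{theorem}\label{thm:intersection}
There are two representable semigroups whose intersection is not representable.
\end{theorem}

\subsection{The tools and the plan of the article.}
Since the number of legs is not prescribed, the functions \eqref{eq:N} can be added to each other.
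Their restrictions to a finite set of integers generate a polyhedral cone, and its dual cone is described by
Landau's criterion for factorial ratios. This proves Theorem~\ref{thm:criterion} (Section~\ref{section:duality}).
The argument is a form of the duality between rounded inequalities and superadditive functions
known in integer programming \cite{Gom,Chv,BJ}; see Remark~\ref{rem:CG}.

The remaining task is to produce ratios whose numerators avoid the semigroup generated by the denominators.
We do this in three ways. In Section~\ref{section:three} we follow the fractional parts of the generators
through the two relations of the semigroup. In Section~\ref{section:random} we use a counting argument.
In Section~\ref{section:genus} we build a family of ratios whose numerators are close to $2m$ and whose
denominators are close to $m$. Section~\ref{section:intersection} applies this family to intersections.

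\section{Preliminary results}\label{section:preliminary}

We write $\{x\}=x-\fl{x}$, and $\|x\|$ for the distance from $x$ to the nearest integer.
From singularity theory we need only the following fact.

\begin{proposition}[{\cite{Pin}, see also \cite[Section~2]{BL}}]\label{prop:pinkham}
The representable semigroups are exactly the sets $\{\ell\in\N: N(\ell)\ge0\}$, where $N$ is given by \eqref{eq:N} with
integers satisfying $d\ge3$, $0<\omega_i<\alpha_i$, $\gcd(\alpha_i,\omega_i)=1$ and $b_0>\sum_i\omega_i/\alpha_i$.
\end{proposition}

It is convenient to drop these normalizations. A \emph{floor sum} is a function of the form
\[
N(\ell)=\fl{x_1\ell}+\dots+\fl{x_r\ell},\qquad x_1,\dots,x_r\in\Q.
\]
The function \eqref{eq:N} is an example. Every floor sum is superadditive: $N(\ell+\ell')\ge N(\ell)+N(\ell')$.
We set $\cS_N:=\{\ell\in\N:N(\ell)\ge0\}$.

\begin{lemma}\label{lem:floorsum}
If a floor sum $N$ is non-negative on a set of generators of a numerical semigroup $\cS$, then
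$\cS_N$ is a representable semigroup containing $\cS$.
\end{lemma}
\begin{proof}
The inclusion $\cS\subset\cS_N$ follows from superadditivity. We have $N(\ell)\le\ell\sum_k x_k$, with equality only if
all the numbers $\ell x_k$ are integers. Apply this to two consecutive positive elements of $\cS$. It follows that
$\sum_k x_k\ge0$, and that the inequality is strict unless all the $x_k$ are integers.

If all the $x_k$ are integers, then $\cS_N=\N$, which is represented by $b_0=3$ and three legs $(2,1)$. Otherwise we
write each non-integral $x_k$ as $\ce{x_k}-\omega_k/\alpha_k$ in lowest terms. Then $N$ takes the form \eqref{eq:N} with
$b_0=\sum_k\ce{x_k}>\sum_k\omega_k/\alpha_k$. Replacing $N$ by $3N$ ensures $d\ge3$ and does not change $\cS_N$.
\end{proof}

We also use the following two theorems.

\begin{proposition}[{Landau \cite{Lan}, see also \cite{Bob}}]\label{prop:landau}
Let $g_i$ and $s_j$ be positive integers with $\sum g_i=\sum s_j$. Then \eqref{eq:ratio} holds if and only if
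$\sum_i\fl{g_ix}\ge\sum_j\fl{s_jx}$ for all $x\in\R$.
\end{proposition}

\begin{proposition}[Zhai \cite{Zhai}]\label{prop:zhai}
The number of numerical semigroups of genus $\gamma$, divided by $\big(\frac{1+\sqrt5}{2}\big)^\gamma$,
tends to a finite positive limit.
\end{proposition}

\section{A duality for floor sums}\label{section:duality}

\begin{proposition}\label{prop:duality}
Let $P$ and $G$ be non-empty finite sets of positive integers. Then exactly one of the following statements holds.

(a) There is a floor sum which is non-negative on $P$ and negative on $G$.

(b) There are non-negative integers $\lambda_s$ $(s\in P)$ and $\mu_g$ $(g\in G)$, with some $\mu_g>0$, such that
\begin{equation}\label{eq:obstruction}
\sum_{g\in G}\mu_g\fl{gx}\ \ge\ \sum_{s\in P}\lambda_s\fl{sx}\qquad\text{for all } x\in\R.
\end{equation}
\end{proposition}
\begin{proof}
Summing \eqref{eq:obstruction} over the terms of a floor sum $N$ gives
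\begin{equation}\label{eq:pairing}
\sum_g\mu_gN(g)\ge\sum_s\lambda_sN(s).
\end{equation}
Hence (a) and (b) exclude each other.

Consider the vectors $v(x)=(\fl{\ell x})_{\ell\in P\cup G}$. On $[0,1)$ the function $v$ takes finitely many values,
each of them at a fraction with denominator in $P\cup G$. Moreover, $v(x\pm1)=v(x)+v(\pm1)$.
Let $x_1,\dots,x_r$ be these fractions together with $\pm1$. Then every $v(x)$ is a non-negative combination of the $v(x_k)$.
Consider the system
\[
c_k\ge0,\qquad \sum_kc_k\fl{sx_k}\ge0\quad(s\in P),\qquad \sum_kc_k\fl{gx_k}\le-1\quad(g\in G).
\]
If it has a real solution, then it has a rational one, and so an integral one. The floor sum
$\sum_kc_k\fl{x_k\ell}$ then satisfies (a). If it has no solution, Farkas' lemma provides non-negative rational numbers
$\lambda_s,\mu_g$ with $\sum_g\mu_g>0$ such that \eqref{eq:obstruction} holds at every $x_k$.
It then holds at every $x$, and clearing denominators gives (b).
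\end{proof}

Substituting $x=\pm1$ we see that \eqref{eq:obstruction} is equivalent to
\begin{equation}\label{eq:fractional}
\sum_s\lambda_ss=\sum_g\mu_gg\qquad\text{and}\qquad\sum_s\lambda_s\{sx\}\ge\sum_g\mu_g\{gx\}\quad\text{for all }x\in\R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume that a ratio as in the statement exists. By Proposition~\ref{prop:landau} and \eqref{eq:pairing}, no floor sum is
non-negative on all the $s_j$ and negative on all the $g_i$. Hence $\cS$ is not representable.

Conversely, assume that $\cS$ is not representable; in particular $\cS\ne\N$.
Let $P$ be its set of minimal generators and $G$ its set of pseudo-Frobenius numbers.
Suppose that a floor sum $N$ satisfies Proposition~\ref{prop:duality}(a). Then $\cS\subset\cS_N$.
For any gap $\ell$, the largest gap $g$ in $\ell+\cS$ is pseudo-Frobenius, so $N(\ell)\le N(g)-N(g-\ell)<0$.
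Thus $\cS=\cS_N$, which contradicts Lemma~\ref{lem:floorsum}. Therefore (b) holds, and \eqref{eq:fractional} and
Proposition~\ref{prop:landau} turn it into the required ratio.
\end{proof}

\begin{remark}\label{rem:CG}
Let $G=\{g\}$, normalize $\mu_g=1$, and allow the $\lambda_s$ to be real. The inequalities \eqref{eq:obstruction}
are then the Chv\'atal--Gomory cuts \cite{Gom,Chv} of the simplex $\{\lambda\ge0:\sum_s\lambda_ss=g\}$.
This simplex has no lattice points exactly when $g\notin\gen{P}$. Statement (a) asks for more: the simplex must be
emptied by a single round of cuts.
\end{remark}

In the next two sections the numerator has only two factors. We will use the following observation.

\begin{lemma}\label{lem:two}
Let $g,g',s_k,\lambda_k$ be non-negative integers with $g+g'=\sum_k\lambda_ks_k$, and set
\[
\varphi(x):=\fl{gx}+\fl{g'x}-\sum_k\lambda_k\fl{s_kx}.
\]
If $\varphi(x)<0$, then $\varphi(x)=-1$ and $\sum_k\lambda_k\{s_kx\}<1$.
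\end{lemma}
\begin{proof}
The integer $\varphi(x)$ equals $\sum_k\lambda_k\{s_kx\}-\{gx\}-\{g'x\}$, which is larger than $\sum_k\lambda_k\{s_kx\}-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{section:three}

We keep the notation of \eqref{eq:three} and we set
\[
f:=pq-p-q,\qquad F:=af+(a-1)b=(q-1)\,ap-aq+(a-1)\,b.
\]
In any integral relation among $ap$, $aq$, $b$, the coefficient of $b$ is divisible by $a$. It follows that all such
relations are generated by
\begin{equation}\label{eq:relations}
q\cdot ap=p\cdot aq,\qquad a\cdot b=i\cdot ap+(j+tp)\cdot aq.
\end{equation}
Hence every integer can be written uniquely as $y_1ap+y_2aq+y_3b$ with $0\le y_1<q$ and $0\le y_3<a$, and it lies in $\cS$
if and only if $y_2\ge0$. In particular, $\ell\notin\cS$ if and only if $F-\ell\in\cS$. Thus $F$ is the only
pseudo-Frobenius number of $\cS$.

For $x\in\R$ we write $u=\{apx\}$, $v=\{aqx\}$ and $w=\{bx\}$. The image of $x\mapsto(apx,aqx,bx)$ is a closed subgroup of
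$(\R/\Z)^3$, so it is cut out by the relations \eqref{eq:relations}. Therefore, a triple $(u,v,w)\in[0,1)^3$ comes from some $x$
if and only if
\begin{equation}\label{eq:uvw}
qu\equiv pv,\qquad aw\equiv iu+(j+tp)v\pmod 1.
\end{equation}
For such an $x$ one has $Fx\equiv(q-1)u-v+(a-1)w\pmod 1$. If $qu=1+pv$, the second congruence of \eqref{eq:uvw} reads
\begin{equation}\label{eq:w}
aw\equiv\frac{i+bv}{q}\pmod 1.
\end{equation}

\vspace{1mm}

\noindent{\bf The conditions are sufficient.}
Assume the three inequalities of the theorem. Then $p,q\ge3$. We have
$2F=(q-2)\,ap+(p-2)\,aq+2(a-1)\,b$. By \eqref{eq:pairing}, it is enough to show that
\[
\varphi(x)=2\fl{Fx}-(q-2)\fl{apx}-(p-2)\fl{aqx}-2(a-1)\fl{bx}
\]
is non-negative. Suppose that $\varphi(x)<0$. By Lemma~\ref{lem:two}, $\varphi(x)=-1$ and
\begin{equation}\label{eq:small}
(q-2)u+(p-2)v+2(a-1)w<1.
\end{equation}
The integer $qu-pv=p\fl{aqx}-q\fl{apx}$ has the parity of $\varphi(x)$, so it is odd. By \eqref{eq:small},
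both $qu$ and $pv$ lie in $[0,3)$. Hence $qu-pv=\pm1$. The hypotheses are symmetric under the exchange of $(p,i)$ and $(q,j)$,
so we may assume that $qu=1+pv$. Substituting this into \eqref{eq:small} gives
\begin{equation}\label{eq:small2}
fv+(a-1)qw<1.
\end{equation}
In particular $bv\le(q-i)fv<q-i$, so the right hand side of \eqref{eq:w} lies in $[0,1)$. Since $aw\ge0$, we get
$aw\ge(i+bv)/q\ge2/q$. But then $(a-1)qw\ge2(a-1)/a\ge1$, which contradicts \eqref{eq:small2}.

\vspace{1mm}

\noindent{\bf The conditions are necessary.}
Assume that $\cS$ is not representable. By Theorem~\ref{thm:criterion} and \eqref{eq:fractional}, there are real numbers
$\lambda_1,\lambda_2,\lambda_3\ge0$ with $ap\lambda_1+aq\lambda_2+b\lambda_3=F$ and
\begin{equation}\label{eq:cut}
\lambda_1u+\lambda_2v+\lambda_3w\ge\{(q-1)u-v+(a-1)w\}
\end{equation}
for all $(u,v,w)\in[0,1)^3$ satisfying \eqref{eq:uvw}. The triple $(0,0,1/a)$ gives $\lambda_3\ge a-1$. Consequently
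\begin{equation}\label{eq:lambda}
p\lambda_1+q\lambda_2\le f,\qquad\text{and so}\qquad\lambda_1<q-1.
\end{equation}
By symmetry, it remains to exclude the following three cases.

\vspace{1mm}

\noindent{\bf Case 1.} Assume that $i=0$. The triple $(1/q,0,0)$ gives $\lambda_1\ge q-1$, contrary to \eqref{eq:lambda}.

\vspace{1mm}

\noindent{\bf Case 2.} Assume that $i=1$. The triple $(1/q,0,1/(aq))$ gives $a\lambda_1+\lambda_3\ge aq-1$. As $b\ge p$, we obtain
\[
F\ge p(a\lambda_1+\lambda_3)+(b-p)\lambda_3\ge p(aq-1)+(b-p)(a-1)=F+aq,
\]
which is absurd.

\vspace{1mm}

\noindent{\bf Case 3.} Assume that $i\ge2$ and $b>f(q-i)$. Take
\[
v=\frac{q-i}{b},\qquad u=\frac{1+pv}{q},\qquad w=0.
\]
Then $v\le fv<1$. Since $q\ge3$, we have $f(q-1)\ge2(2p-3)\ge p$, so $u<1$ as well. The congruences \eqref{eq:uvw} hold by \eqref{eq:w}.
The number $(q-1)u-v=(q-1+fv)/q$ lies in $[0,1)$. Hence \eqref{eq:cut}, multiplied by $q$, reads
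\[
\lambda_1+v(p\lambda_1+q\lambda_2)\ge q-1+fv.
\]
This contradicts \eqref{eq:lambda}, and the proof is complete. \qed

\section{Semigroups with random generators}\label{section:random}

We first give a sufficient condition for non-representability which requires no knowledge of the individual gaps.

\begin{proposition}\label{prop:test}
Let $s_1,\dots,s_e\in\{1,\dots,T\}$ have greatest common divisor $1$, where $e\ge2$. Let $L$ be a positive integer such that

(a) \ $\sum_k\{s_kx\}\ge1/L$ whenever $1/\max_k s_k\le x<1$;

(b) \ $s_1\cdots s_e\ge6^e(LT)^{e-1}$.

\noindent Then $\cS=\gen{s_1,\dots,s_e}$ is not representable.
\end{proposition}
\begin{proof}
Set $\sigma:=L\sum_ks_k\le eLT$. The cubes $y+[0,1)^e$ with $y\in\N^e$ and $\sum_k y_ks_k\le\sigma$ are disjoint, and they lie in
the simplex $\{z\ge0:\sum_k z_ks_k\le2\sigma\}$. Comparing volumes, and using $e^e\le3^ee!$ and (b), we get
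\[
\#(\cS\cap[0,\sigma])\le\frac{(2\sigma)^e}{e!\,s_1\cdots s_e}
\le\frac{\sigma}{e}\cdot\frac{6^e(LT)^{e-1}}{s_1\cdots s_e}\le\frac{\sigma}{2}.
\]
Thus $\cS$ and $\sigma-\cS$ do not cover $\{0,\dots,\sigma\}$, and $\sigma=g+g'$ for two gaps $g,g'$.

Consider the $1$-periodic function $\varphi(x)=\fl{gx}+\fl{g'x}-L\sum_k\fl{s_kx}$. It is non-negative for
$0\le x<1/\max_ks_k$, since the last sum vanishes there. On the rest of $[0,1)$ it is non-negative by (a) and Lemma~\ref{lem:two}.
We conclude by \eqref{eq:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(a)]
Choose $s_1,\dots,s_e$ independently and uniformly in $\{1,\dots,T\}$. Set
\[
\theta:=(e!)^{-2/3},\qquad L:=\fl{(\theta T)^{1/(e-1)}}.
\]
As $T\to\infty$ we have $L\to\infty$ and $L^{e-1}/T\to\theta$. We bound the probability that one of the two conditions of
Proposition~\ref{prop:test} fails.

Assume that $\gcd(s_1,\dots,s_e)=1$ and that (a) fails. The function $\sum_k\{s_kx\}$ is right continuous, and it increases
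between consecutive fractions with denominators $s_1,\dots,s_e$. Hence it is smaller than $1/L$ at a reduced fraction
$c/r\in(0,1)$, where $r$ divides some $s_k$. The residues $cs_k\bmod r$ then have sum less than $r/L$, and one of them is zero.
They are not all zero, so $L<r\le T$.

Fix $c$ and $r$. By a volume comparison as above, there are at most $e\,(r/L+e)^{e-1}/(e-1)!$ such vectors of residues.
Each of them occurs with probability at most $(2/r)^e$. Summing over $c$ and $r$, the probability of this event is at most
\[
\frac{2^ee^2}{e!}\sum_{L<r\le T}\Big(\frac1L+\frac er\Big)^{e-1}
\le\frac{4^ee^2}{e!}\Big(\frac{T}{L^{e-1}}+\sum_{r>L}\Big(\frac er\Big)^{e-1}\Big).
\]
Since $e\ge3$, the right hand side tends to $4^ee^2/(e!\,\theta)$.

The expectation of $(T/s_k)^{1/2}$ is at most $2$. By Markov's inequality applied to $\prod_k(T/s_k)^{1/2}$, condition (b) fails
with probability at most $2^e(6^eL^{e-1}/T)^{1/2}\le5^e\theta^{1/2}$. Altogether,
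\[
\limsup_{T\to\infty}P_e(T)\le\frac{4^ee^2+5^e}{(e!)^{1/3}}\le\frac{10^e}{(e!)^{1/3}}.\qedhere
\]
\end{proof}

\section{Semigroups of large genus}\label{section:genus}

The \emph{multiplicity} of a semigroup is its smallest positive element. We will show that gaps below twice the multiplicity
never obstruct representability on their own, while four gaps a bounded distance above that value can do so.

\begin{lemma}\label{lem:shallow}
Let $g$ be a gap of $\cS$ smaller than twice the multiplicity. Then there is a floor sum $N_g$ which is non-negative on $\cS$,
non-positive on $\{1,\dots,g\}$, and negative at $g$. If all the gaps of $\cS$ are smaller than twice the multiplicity, then $\cS$ is representable.
\end{lemma}
\begin{proof}
Set $N_g(\ell):=\fl{(2/g-\varepsilon)\ell}+\fl{-(1/g+\varepsilon)\ell}$ with $\varepsilon>0$ rational. If $\varepsilon$ is small enough, then
\[
N_g(\ell)=\ce{2\ell/g}-\fl{\ell/g}-2
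\]
for $1\le\ell\le g$ and for all minimal generators $\ell$. This expression is $-1$ for $\ell\le g/2$ and for $\ell=g$.
It is $0$ for $g/2<\ell<g$, and it is non-negative for $\ell>g$. The first claim follows.

If $\cS$ is not representable, take a ratio as in Theorem~\ref{thm:criterion} and let $g$ be the largest of the $g_i$.
Were $g$ smaller than twice the multiplicity, $N_g$ would violate \eqref{eq:pairing}.
\end{proof}

(The last statement of the lemma is also a special case of the theorem of \cite{BLNa}.)
For the opposite direction we need a set of integers with the following property. Its construction is given at the end of this section.

\begin{lemma}\label{lem:A}
There is a non-empty finite set $A$ of integers $\ge3$, any two of which differ by at least $3$, such that the following holds.
Let $x\in\R$, and let $I\subset\R/\Z$ be a closed arc of length $z\in[0,1)$ centered at $0$ or at $1/2$.
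If exactly $\nu$ of the two numbers $\|x\|$, $\|2x\|$ exceed $z$, then
\[
\#\{a\in A:ax\in I\}\le\Big(1-\frac\nu4\Big)\,\#A.
\]
\end{lemma}

We fix such a set and we write $\kappa:=\#A$, $h:=\max A$ and $B:=A\cup(-A)$. By the spacing of $A$,
the set $B+B$ contains none of $\pm1,\pm2$.

\begin{proposition}\label{prop:family}
For all $x,y\in\R$ one has
\begin{equation}\label{eq:family}
\kappa\sum_{j\in\{\pm1,\pm2\}}\fl{2y+jx}\ \ge\ 4\sum_{b\in B}\fl{y+bx}.
\end{equation}
Consequently, if $m>h$, then no representable semigroup contains $m+B$ and omits all of $2m\pm1$, $2m\pm2$.
\end{proposition}
\begin{proof}
Both sides increase by $8\kappa$ when $y$ increases by $1$, so we may assume that $0\le y<1$. For $\eta\in[0,1)$ and $\xi\in\R$ one has
\begin{equation}\label{eq:pair}
\fl{\eta+\xi}+\fl{\eta-\xi}=
\begin{cases}
-1&\text{if }\|\xi\|>\eta,\\
1&\text{if }\|\xi\|\ge1-\eta,\\
0&\text{otherwise.}
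\end{cases}
\end{equation}
Set $z:=\{2y\}$ and let $\nu$ be as in Lemma~\ref{lem:A}. By \eqref{eq:pair} with $\eta=z$, the left hand side of \eqref{eq:family} is at least
$4\kappa\fl{2y}-\kappa\nu$. We evaluate the right hand side by \eqref{eq:pair} with $\eta=y$.

\vspace{1mm}

\noindent{\bf Case 1.} Assume that $y<1/2$, so that $y=z/2$. The right hand side equals $-4\,\#\{a\in A:\|ax\|>z/2\}$.
By Lemma~\ref{lem:A} for the arc centered at $0$, this is at most $-\kappa\nu$.

\vspace{1mm}

\noindent{\bf Case 2.} Assume that $y\ge1/2$, so that $1-y=(1-z)/2$. The right hand side equals $4\,\#\{a\in A:\|ax\|\ge(1-z)/2\}$.
By Lemma~\ref{lem:A} for the arc centered at $1/2$, this is at most $4\kappa-\kappa\nu$.

\vspace{1mm}

This proves \eqref{eq:family}. For the last statement put $y=mx$ and apply \eqref{eq:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(b)]
We count as Zhao does in \cite{Zhao}, using the Fibonacci numbers $\Fib_{n+1}=\sum_{r+k=n}\binom rk$.

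For $r\ge0$, remove any $k$ of the $r$ integers $r+2,\dots,2r+1$ from $\{0\}\cup\{\ell\in\N:\ell\ge r+1\}$. The result is a semigroup of
multiplicity $r+1$ and genus $r+k$, and it is representable by Lemma~\ref{lem:shallow}. Hence at least $\Fib_{\gamma+1}$
semigroups of genus $\gamma$ are representable.

Next, for $r\ge0$ put $m:=r+3h+3$. Let $X$ be obtained by removing any $k$ of the $r$ integers $m+h+3,\dots,2m-2h-1$, and set
\[
\cS_X:=\{0\}\cup(m+B)\cup X\cup\{\ell\ge2m-2h:\ \ell\ne2m\pm1,\,2m\pm2\}.
\]
A sum of two positive elements of $\cS_X$ is at least $2m-2h$. If it is at most $2m+2$, then both summands are at most $m+h+2$.
They then lie in $m+B$, so the sum differs from $2m\pm1$ and $2m\pm2$. Thus $\cS_X$ is a semigroup of multiplicity $m-h$, and
by Proposition~\ref{prop:family} it is not representable. Its genus is
\[
(m+h+2-2\kappa)+k+4=r+k+c,\qquad\text{where } c:=4h+9-2\kappa.
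\]
Hence, for $\gamma\ge c$, at least $\Fib_{\gamma-c+1}$ semigroups of genus $\gamma$ are not representable.

Both counts are asymptotic to positive multiples of $\big(\frac{1+\sqrt5}{2}\big)^\gamma$. The statement now follows from Proposition~\ref{prop:zhai}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Let $\kappa$ be large. We form $A$ by choosing one element from each of the triples $\{5k-2,5k-1,5k\}$, $1\le k\le\kappa$,
independently and uniformly. The spacing conditions hold automatically.

There is nothing to prove for $\nu=0$. Given $x$ and $I$ with $\nu\in\{1,2\}$, set $W:=\{1\le a\le5\kappa:ax\in I\}$.
Any two points of $I$ are at distance at most $z$. So if $\nu=2$, then $W$ meets each triple in at most one element, and if $\nu=1$,
in at most two. Thus $\#(A\cap W)$ is a sum of $\kappa$ independent random variables with values in $\{0,1\}$, and its mean is at most
$(1-\nu/3)\kappa$. By Hoeffding's inequality \cite{Hoe}, such a sum exceeds its mean by $\delta\kappa$ or more with probability at most
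$\exp(-2\delta^2\kappa)$. Taking $\delta=1/12$, we see that $\#(A\cap W)>(1-\nu/4)\kappa$ has probability at most $\exp(-\kappa/72)$.

It remains to count the possible sets $W$. The fractions with denominator at most $10\kappa$ divide $\R/\Z$ into $O(\kappa^2)$ points and open arcs.
On each of these the order of the numbers $\|ax\|$, $1\le a\le5\kappa$, is constant, ties included. The set $W$ is an initial or a final
segment for this order. So there are only $O(\kappa^3)$ pairs $(W,\nu)$, and for large $\kappa$ some choice of $A$ works for all of them.
\end{proof}

\section{Intersections}\label{section:intersection}

We keep the set $B$ and the number $h$ of the previous section. For $m>3h+2$ consider the semigroup
\[
\cS^{(m)}:=\{0\}\cup(m+B)\cup(2m+B+B)\cup\{\ell\in\N:\ell\ge2m+3\}.
\]
By Proposition~\ref{prop:family} it is not representable. We show that its gaps can nevertheless be excluded one at a time.

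\begin{lemma}\label{lem:single}
Let $j\in\Z\setminus(B+B)$. For all sufficiently large $m$ there is a floor sum which is non-negative on $m+B$ and negative at $2m+j$.
\end{lemma}
\begin{proof}
Suppose that this fails for infinitely many $m$, and write $g=2m+j$. By Proposition~\ref{prop:duality} and \eqref{eq:fractional},
for each such large $m$ there are real numbers $\lambda^{(m)}_b\ge0$ with
\begin{equation}\label{eq:limit}
\sum_{b\in B}\lambda^{(m)}_b(m+b)=g,\qquad\sum_{b\in B}\lambda^{(m)}_b\{(m+b)x\}\ge\{gx\}\quad(x\in\R).
\end{equation}
Passing to a subsequence, we may assume that $\lambda^{(m)}_b\to\lambda_b$, where $\sum_b\lambda_b=2$.
Set $d_b:=2b-j$. Since $j\notin B+B$, the numbers $|d_b|$ are non-zero and pairwise distinct.

Let $y$ be irrational. Put $k:=\fl{gy}$ and $x:=2k/g-1/g^2$. As $m\to\infty$, we have $\{gx\}=1-1/g\to1$, and
\[
(m+b)x=k+d_b\,\frac kg-\frac{m+b}{g^2}
\]
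tends to $d_by$ modulo $1$. As $d_by\notin\Z$, the inequality in \eqref{eq:limit} gives in the limit
\[
\Phi(y):=\sum_{b\in B}\lambda_b\{d_by\}\ge1.
\]
The mean of the periodic function $\Phi$ is $\frac12\sum_b\lambda_b=1$, so $\Phi=1$ almost everywhere.
Now choose $b$ with $\lambda_b>0$ and $|d_b|$ maximal. The corresponding term of $\Phi$ has a jump at $y=1/|d_b|$, while all the other
non-zero terms are continuous there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
Choose $m>3h+2$ so large that Lemma~\ref{lem:single} applies to every $j\notin B+B$ with $-2h\le j\le2$.
We claim that for each gap $g$ of $\cS^{(m)}$ there is a floor sum which is non-negative on $\cS^{(m)}$ and negative at $g$.

If $g<2(m-h)$, this is Lemma~\ref{lem:shallow}. Otherwise $g=2m+j$ with $j$ as above, and we start from the floor sum of
Lemma~\ref{lem:single}. The semigroup $\cS^{(m)}$ is generated by $m+B$ and by finitely many integers $\ge2m+3$.
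Adding a large multiple of $\fl{\ell/(2m+3)}$ makes the floor sum non-negative on the latter generators,
without changing its values on $m+B$ and at $g$. This proves the claim.

By Lemma~\ref{lem:floorsum}, $\cS^{(m)}$ is therefore a finite intersection $\cS_1\cap\dots\cap\cS_n$ of representable semigroups.
Let $k\ge2$ be the first index for which $\cS_1\cap\dots\cap\cS_k$ is not representable. Then $\cS_1\cap\dots\cap\cS_{k-1}$ and $\cS_k$
are the required semigroups.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Zs.~Baja and T.~L\'aszl\'o, \emph{Flat semigroups and weighted homogeneous surface singularities},
Algebr. Geom. Topol. \textbf{26} (2026), 201--226; arXiv:2302.14675.

\bibitem{BLNa} Zs.~Baja, T.~L\'aszl\'o and Zs.~Nagy, \emph{Representability of systems of proportionally modular numerical semigroups},
preprint (2026), arXiv:2607.13619.

\bibitem{BLNe} Zs.~Baja, T.~L\'aszl\'o and A.~N\'emethi, \emph{Delta invariant of $\Q$-Cartier curve germs and the genus of representable
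numerical semigroups}, preprint (2025), arXiv:2511.03406.

\bibitem{BJ} C.~E.~Blair and R.~G.~Jeroslow, \emph{The value function of an integer program},
Math. Programming \textbf{23} (1982), 237--273.

\bibitem{Bob} J.~W.~Bober, \emph{Factorial ratios, hypergeometric series, and a family of step functions},
J. Lond. Math. Soc. (2) \textbf{79} (2009), 422--444.

\bibitem{CK} M.~B.~Can and \c{C}.~Karakurt, \emph{Calculating Heegaard--Floer homology by counting lattice points in tetrahedra},
Acta Math. Hungar. \textbf{144} (2014), 43--75.

\bibitem{Chv} V.~Chv\'atal, \emph{Edmonds polytopes and a hierarchy of combinatorial problems},
Discrete Math. \textbf{4} (1973), 305--337.

\bibitem{Gom} R.~E.~Gomory, \emph{Outline of an algorithm for integer solutions to linear programs},
Bull. Amer. Math. Soc. \textbf{64} (1958), 275--278.

\bibitem{Her} J.~Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings},
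Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Lan} E.~Landau, \emph{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre},
Nouv. Ann. Math. (3) \textbf{19} (1900), 344--362.

\bibitem{LN} T.~L\'aszl\'o and A.~N\'emethi, \emph{On the geometry of strongly flat semigroups and their generalizations},
in: A Panorama of Singularities, Contemp. Math. \textbf{742}, Amer. Math. Soc., 2020; arXiv:1809.06328.

\bibitem{Nem} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds},
Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{Pin} H.~Pinkham, \emph{Normal surface singularities with $\mathbb{C}^*$ action},
Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Zhai} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus},
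Semigroup Forum \textbf{86} (2013), 634--662.

\bibitem{Zhao} Y.~Zhao, \emph{Constructing numerical semigroups of a given genus},
Semigroup Forum \textbf{80} (2010), 242--254.

\end{thebibliography}

\end{document}
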